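\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Lin}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{The Sharp Blow-up Dichotomy for Two-dimensional Keller--Segel Systems with Stochastic Couette Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Keller--Segel system on $\mathbb T\times\mathbb R$ with a stochastic Couette flow of strength $A$. For every bounded initial density with finite second moment, we decide whether blow-up can occur and find the exponential order of its probability. If the mass in one minimal horizontal period is at most $8\pi$, the solution is global for every $A$ and every path of the noise. Otherwise blow-up has positive probability for every $A>0$, and this probability lies between $e^{-CA}$ and $e^{-cA}$ for large $A$. The upper bound covers all larger real amplitudes at once. This sharpens a theorem of Kong and Tawri, whose bound is at best of the form $Ce^{-cA^{1/4}}$.

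The lower bound requires no initial concentration. We use the shear as a control to bring the free energy below that of the one-dimensional steady state, and show by a localized virial estimate that some open set of shear paths then leads to blow-up.
\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{eq1}
\begin{cases}
dn+\sqrt A\,y\partial_xn\circ dW_t=\Delta n\,dt-\nabla\cdot(n\nabla c)\,dt,\\
-\Delta c=n,\qquad n(0)=\nin,
\end{cases}
\end{equation}
on the cylinder $\Omega=\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. It describes a cell density $n$, attracted by a chemical $c$, in a Couette flow whose amplitude is white in time. The parameter $A$ is positive, $W$ is a standard Brownian motion, and $\circ$ denotes the Stratonovich integral. We write $z=(x,y)$ and take $\nabla c=\nabla G*n$, where
\[
G(z)=-\frac1{4\pi}\log(2\cosh y-2\cos x).
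\]
The initial density is deterministic and satisfies
\begin{equation}\label{data}
0\le\nin\in L^\infty(\Omega),\qquad (1+y^2)\nin\in L^1(\Omega),\qquad M:=\int_\Omega\nin>0.
\end{equation}

In the plane and without a flow, solutions are global exactly when $M\le8\pi$; see \cite{BDP,Wei}. Strong stirring can prevent blow-up at larger masses. This was shown by Kiselev and Xu \cite{KX} for mixing flows and by Bedrossian and He \cite{BH} for shear flows. For transport noise, Flandoli, Galeati and Luo \cite{FGL} proved that blow-up is delayed with high probability, while Mayorcas and Toma\v sevi\'c \cite{MT} gave criteria for blow-up in the plane. Enhanced dissipation by stochastic shears is studied in \cite{CHV}.

The closest work is that of Kong and Tawri \cite{KT}. Assuming \eqref{data} and $\nin\in H^2$, they proved that the lifespan $\tau_*^A$ of \eqref{eq1} satisfies
\begin{equation}\label{old}
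\mathbb P(\tau_*^A<\infty)\le Ce^{-cA^\gamma}
\end{equation}
with an exponent $0<\gamma\le1/4$. They deduced that, almost surely, $\tau_*^A=\infty$ for all large integers $A$. They also constructed one concentrated datum of mass $16\pi$ whose blow-up probability is at least $e^{-CA}$ for $A\ge1$. Two questions remain: what is the true exponent in \eqref{old}, and which data can blow up at all? We answer both.

\subsection{Main results}
For $\sigma\in\mathbb R$, set
\[
\Sigma_\sigma f(x,y)=f(x-\sigma y,y),\quad \nabla_\sigma=(\partial_x,\partial_y-\sigma\partial_x),\quad \Delta_\sigma=\nabla_\sigma\cdot\nabla_\sigma,\quad V_\sigma[f]=\Sigma_{-\sigma}(\nabla G*\Sigma_\sigma f).
\]
As in \cite{KT}, the substitution $n=\Sigma_{b(t)}g$ with $b=\sqrt A\,W$ turns \eqref{eq1} into
\begin{equation}\label{Pb}
\partial_tg=\Delta_{b(t)}g-\nabla_{b(t)}\cdot\bigl(gV_{b(t)}[g]\bigr).
\end{equation}
A \emph{control} is a piecewise continuous function $b:[0,\infty)\to\mathbb R$, with finitely many jumps on bounded intervals. Let $X=L^1(\Omega)\cap L^4(\Omega)$.

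\begin{definition}[Maximal solution]
For a control $b$, we denote by $g^b\in C([0,\tau(b));X)$ the maximal mild solution of \eqref{Pb} with datum $\nin$; see Proposition \ref{local}. The maximal solution of \eqref{eq1} is $n^A(t)=\Sigma_{b(t)}g^b(t)$ with $b=\sqrt A\,W$, and $\tau_*^A=\tau(\sqrt A\,W)$.
\end{definition}

This is the mild solution of \cite{KT}, defined for all real $A>0$ simultaneously. Let $\kappa\in\mathbb N$ be such that $2\pi/\kappa$ is the minimal period of $\nin$ in $x$. If $\nin$ does not depend on $x$, put $\kappa=\infty$. A datum with no horizontal translation symmetry has $\kappa=1$.

\begin{theorem}\label{main}
Assume \eqref{data}. The following statements hold, with positive constants $c,C,T$ depending only on $\nin$.
\begin{enumerate}
\item[(i)] If $M\le8\pi\kappa$, then $\tau_*^A=\infty$ for every $A>0$ and every continuous path of $W$.
\item[(ii)] For any mass and every $A>0$, there is an event of probability at least $1-Ce^{-cA}$ on which
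\[
\tau_*^{A'}=\infty\quad\text{and}\quad\sup_{t\ge0}\|n^{A'}(t)\|_{L^\infty}\le C\qquad\text{for all real }A'\ge A.
\]
\item[(iii)] If $M>8\pi\kappa$, then $\mathbb P(\tau_*^A\le T)\ge e^{-C(A+1/A)}$ for every $A>0$.
\end{enumerate}
In particular, let $A_*=\sup\{A>0:\tau_*^A<\infty\}$, with $\sup\emptyset=0$. If $M>8\pi\kappa$, then after adjusting $c$ and $C$,
\begin{equation}\label{twosided}
e^{-CA}\le\mathbb P(\tau_*^A<\infty)\le\mathbb P(A_*\ge A)\le e^{-cA}\qquad\text{for all large }A.
\end{equation}
\end{theorem}

Thus \eqref{old} holds with $\gamma=1$, and no larger exponent is possible for any datum that can blow up. We do not decide whether $A^{-1}\log\mathbb P(\tau_*^A<\infty)$ has a limit. Part (iii) follows from a deterministic statement, which takes up most of the paper.

\begin{theorem}\label{tube}
Assume \eqref{data} and $M>8\pi\kappa$. There are $T,\delta>0$ and a smooth control $b_1$ with $b_1(0)=0$ such that $\tau(b)\le T$ for every continuous $b$ with $\sup_{[0,T]}|b-b_1|<\delta$.
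\end{theorem}

For part (ii) we use the block variables of \cite{KT}, but on blocks whose length does not depend on $A$. Part (i) uses symmetrization, in the spirit of D\'iaz, Nagai and Rakotoson \cite{DNR}. The difficulty in Theorem \ref{tube} is that supercritical mass does not force blow-up on the cylinder. Indeed, for every $M$ the \emph{stripe}
\begin{equation}\label{stripe}
n_*(y)=2\beta^2\operatorname{sech}^2(\beta y),\qquad\beta=\frac M{8\pi},
\end{equation}
is stationary for every control. Localized moment arguments \cite{Nagai,SS,BCKZ,KT} apply only to densities that are already concentrated. We show that if Theorem \ref{tube} failed, no reachable state could have less free energy than the stripe, and then we reach such a state. The first step is related to Suzuki's analysis of collapses in bounded domains \cite{Suz,Suz2}. In the second, new Fourier modes are produced through the nonlinearity, an idea familiar from Agrachev and Sarychev \cite{AS}. For generic singularity formation without a flow, see \cite{CS}.

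\medskip\noindent{\bf Organization of the paper:} Section \ref{sec2} contains the local theory and a priori bounds that are uniform in the control. Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{sec3}. Theorem \ref{tube} and part (iii) are proved in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}
We write $\|\cdot\|_p$ for Lebesgue norms, $|z|$ for the distance to $0$ in $\Omega$, $B_r(z)$ for balls, and $f(E)=\int_Ef$. The Fourier modes of $f$ are defined by $f=\sum_kf_k(y)e^{ikx}$. We put $P_0f=f_0$, $P_{\neq}=I-P_0$ and $L^2_{\neq}=P_{\neq}L^2(\Omega)$.

Let $\ell(z)=\log_+(1/|z|)$. The function $G-\ell/2\pi$ is smooth in $B_1(0)$ and vanishes at $0$. Moreover,
\begin{equation}\label{G}
G=\frac{\ell}{2\pi}-\frac{|y|}{4\pi}+O(1),\qquad|\nabla G|\le C(1+|z|^{-1}),\qquad|\nabla^2G|\le C|z|^{-2}.
\end{equation}
By Plancherel's identity, $\nabla G*$ maps $L^2_{\neq}$ into $H^1$. Hence
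\begin{equation}\label{poisson}
\|V_\sigma[f]\|_\infty\le C\|f\|_X,\qquad \|V_\sigma[u]\|_2+\|V_\sigma[u]\|_4+\|V_\sigma[u]\|_{L^\infty_yL^2_x}\le C\|u\|_2\quad(u\in L^2_{\neq}).
\end{equation}
The constants do not depend on $\sigma$, because $\Sigma_\sigma$ preserves all these norms.

\subsection{The pathwise problem}
The solution operator $S_b(t,s)$ of $\partial_t-\Delta_b$ is the Fourier multiplier $\exp(-\int_s^t[k^2+(\xi-kb)^2]\,dr)$, where $\xi$ is dual to $y$. Therefore, as observed in \cite{KT},
\begin{equation}\label{decay}
\|S_b(t,s)u\|_2\le\exp\Bigl(-\inf_{a\in\mathbb R}\int_s^t(b-a)^2dr\Bigr)\|u\|_2,\qquad u\in L^2_{\neq}.
\end{equation}
The energy identity gives a second estimate that is uniform in $b$:
\begin{equation}\label{duhamel}
\Bigl\|\int_s^tS_b(t,r)\nabla_{b(r)}\cdot F(r)\,dr\Bigr\|_2^2\le\frac12\int_s^t\|F\|_2^2\,dr.
\end{equation}
We call $f$ \emph{analytic} if $\|\nabla^mf\|_X\le C^{m+1}m!$ for some $C$ and all $m\ge0$. Then $f$ and all its modes $f_k$ are real analytic.

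\begin{proposition}\label{local}
For every control $b$ and every $f\in X$, equation \eqref{Pb} has a unique maximal mild solution $g\in C([0,\tau);X)$ with $g(0)=f$. It preserves mass and nonnegativity, and $\|g(t)\|_X\to\infty$ as $t\uparrow\tau$ if $\tau<\infty$. For $T<\tau$:
\begin{enumerate}
\item[(a)] $g(t)$ is analytic for $0<t\le T$. For $t\ge t_0>0$, the constants depend only on $t_0$ and on bounds for $|b|$ and $\|g\|_X$.
\item[(b)] The map from the datum to the solution in $C([0,T];X)$ is defined and smooth near $f$.
\item[(c)] If controls $b^j$ converge to $b$ boundedly almost everywhere, their solutions exist on $[0,T]$ for large $j$ and converge to $g$ in $C([0,T];X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|b|\le B$. The kernel of $S_b(t,s)$ is a periodized Gaussian whose covariance is comparable to $(t-s)I$, with constants depending on $B$. Thus $S_b$ is a contraction on $X$, and $\|S_b(t,s)\nabla\|_{X\to X}\le C_B(t-s)^{-1/2}$. For $\zeta\in\mathbb C^2$ with $|\zeta|<2$, consider
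\[
g\longmapsto S_b(t,0)f-\int_0^tS_b(t,s)\bigl[\nabla_b\cdot(gV_b[g])-\zeta\cdot\nabla g\bigr]ds.
\]
By \eqref{poisson}, this is a uniform contraction on a ball of the complexification of $C([0,T_0];X)$, with $T_0$ depending only on $B$ and $\|f\|_X$. Taking $\zeta=0$ gives existence, uniqueness and the continuation criterion. Mass and sign are preserved because $g$ solves a linear equation in divergence form with bounded drift.

The map is polynomial in $(g,f,\zeta)$, so its fixed point is holomorphic in $(f,\zeta)$. This gives (b). For real $\zeta$ the fixed point is $g(t,z+t\zeta)$, and Cauchy's estimates in $\zeta$ give (a). This is the parameter trick of \cite{Ang}. For fixed $g$, the map depends continuously on $b$ in the sense of (c), by dominated convergence. Hence so does its fixed point. Finitely many steps extend these statements to $[0,T]$.
\end{proof}

By (c), the set $\{b:\tau(b)\le T\}$ is closed in $C([0,T])$, so $\tau^A_*$ and $A_*$ are measurable. If $\kappa<\infty$, then $g^b$ has period $2\pi/\kappa$ by uniqueness, and
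\begin{equation}\label{scale}
\kappa^{-2}g^b(t/\kappa^2,z/\kappa)
\end{equation}
solves \eqref{Pb} on $\Omega$ with control $b(t/\kappa^2)$ and mass $M/\kappa$. This allows us to reduce to $\kappa=1$.

From now on $g\ge0$ has mass $M$, unless stated otherwise. Write $u=P_{\neq}g$ and $v=\partial_yG*g_0$. Then $v'=-g_0$, $|v|\le M/4\pi$, and
\begin{equation}\label{zero}
\partial_tg_0=g_0''-(g_0v)'-Q',\qquad\partial_tv=v''-vv'+Q,\qquad Q=P_0\bigl(uV_b[u]\cdot e_2\bigr).
\end{equation}
By \eqref{poisson}, $\|Q\|_1+\|Q\|_2\le C\|u\|_2^2$.

For a compactly supported $\varphi\in C^{1,1}(\Omega)$ we have $\frac d{dt}\int\varphi g=\mathcal V_{b(t)}(\varphi,g)$, where
\[
\mathcal V_\sigma(\varphi,g)=\int g\Delta_\sigma\varphi+\frac12\iint\bigl(\nabla_\sigma\varphi(z)-\nabla_\sigma\varphi(z')\bigr)\cdot(\Sigma_{-\sigma}\nabla G)(z-z')\,g(z)g(z').
\]
For $|\sigma|\le1$, \eqref{G} gives $|\Sigma_{-\sigma}\nabla G-\nabla G|\le C|\sigma|/|z|$. Consequently
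\begin{equation}\label{weak}
|\mathcal V_0(\varphi,g)|\le C_{\varphi,M},\qquad|\mathcal V_\sigma(\varphi,g)-\mathcal V_0(\varphi,g)|\le C_{\varphi,M}|\sigma|.
\end{equation}
If the datum has finite second moment, truncation allows $\varphi=y$ and $\varphi=y^2$. The first choice shows that $\int yg$ is conserved. For the second, note that $-4\pi y\,\partial_yG\ge y\tanh(y/2)\ge(|y|-1)_+$. If $\int yg=0$, Jensen's inequality then gives
\begin{equation}\label{moment}
\frac d{dt}\int y^2g\le2M+\frac{M^2}{4\pi}-\frac M{4\pi}\int|y|g.
\end{equation}

\subsection{A priori estimates by rearrangement}
Let $\M(a,t)=\sup_{|E|=a}\int_Eg(t)$. This quantity is unchanged by shears.

\begin{lemma}\label{comparison}
Let $0<a_1\le4\pi$ and $T<\tau$. Suppose that $\oM$ is smooth on $[0,a_1]\times[0,T]$, concave in $a$, zero at $a=0$, and
\begin{equation}\label{super}
\oM_t\ge4\pi a\,\oM_{aa}+\oM\,\oM_a.
\end{equation}
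If $\M\le\oM$ at $t=0$ and at $a=a_1$, then $\M\le\oM$ throughout. In particular, $\|g(t)\|_\infty\le\oM_a(0,t)$.
\end{lemma}

\begin{proof}
Fix $\Lambda>\sup|\oM_a|$ and $\eps>0$. Suppose that $\M$ first touches $\oM+\eps e^{\Lambda t}$ at $(a_0,t_0)$. Then $0<a_0<a_1$ and $t_0>0$. Put $\sigma=b(t_0-)$ and $n=\Sigma_\sigma g(t_0)$. Since $n$ is analytic and nonconstant, its level sets are null. Its decreasing rearrangement $n^*=\M_a(\cdot,t_0)$ is therefore continuous and strictly decreasing. We have $\theta:=n^*(a_0)=\oM_a(a_0,t_0)$, and $E=\{n>\theta\}$ is bounded and has area $a_0$.

The function $D(s)=-\int_{\{n>s\}}\Delta n$ is continuous for $s>0$. On $\Omega$, a set of area $a$ has perimeter at least $\min(\sqrt{4\pi a},4\pi)$; see \cite{HHM}. With $\theta_h=n^*(a_0+h)$, the Cauchy--Schwarz inequality and the coarea formula give
\[
\int_{\theta_h}^\theta D(s)\,ds=\int_{\{\theta_h<n<\theta\}}|\nabla n|^2\ge\frac1h\Bigl(\int_{\theta_h}^\theta\operatorname{Per}\{n>s\}\,ds\Bigr)^2\ge4\pi a_0\frac{(\theta-\theta_h)^2}h.
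\]
As $a_0$ maximizes $(\M-\oM)(\cdot,t_0)$, we have $\theta_h\le\oM_a(a_0+h,t_0)$ along a sequence $h\downarrow0$. Hence $D(\theta)\ge-4\pi a_0\oM_{aa}$. Writing $n=(n-\theta)+\theta$ on $E$, we also get $-\int_E\nabla\cdot(n\nabla c)=\theta\int_En$.

For $t\le t_0$, the function $\int_E\Sigma_\sigma g(t)$ is at most $\oM(a_0,t)+\eps e^{\Lambda t}$, with equality at $t_0$. Comparing left derivatives gives
\[
\oM_t+\Lambda\eps e^{\Lambda t_0}\le4\pi a_0\oM_{aa}+\oM_a\bigl(\oM+\eps e^{\Lambda t_0}\bigr),
\]
which contradicts \eqref{super}. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{bounds}
Let $N\ge\max(M,\|g(0)\|_\infty)$. The following hold for every control.
\begin{enumerate}
\item[(a)] The solution exists on $[0,1/(2N)]$, and $\|g\|_\infty\le2N$ there.
\item[(b)] If $a_1\le\min(1,4\pi/N)$ and $\M(a_1,t)\le4\pi$ on $[0,T]$, then $\|g\|_\infty\le8\pi/a_1$ on $[0,T]$.
\item[(c)] If $\|P_{\neq}g\|_2\le U$ on $[0,T]$, then $\|g\|_\infty\le N_1$ on $[0,T]$, where $N_1\ge N$ depends only on $M,N,U$.
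\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{comparison} with $a_1=1$ and $\oM=aN/(1-Nt)$. For (b), use $\oM=8\pi a/(a+a_1)$, which is at least $Na$ on $[0,a_1]$. Both functions give equality in \eqref{super}.

For (c), we treat the zero mode as in \cite{BH,KT}. Testing \eqref{zero} with $g_0$ and using the one-dimensional Nash inequality, we obtain
\[
\frac d{dt}\|g_0\|_2^2\le-\|g_0'\|_2^2+CM^2\|g_0\|_2^2+CU^4\le-cM^{-4}\|g_0\|_2^6+CM^2\|g_0\|_2^2+CU^4.
\]
Thus $\|g\|_2\le C(M,N,U)$. Since $\M(a,t)\le\sqrt a\,\|g(t)\|_2$, part (b) applies.
\end{proof}

\section{Global-in-time existence}\label{sec3}
\subsection{Subcritical and critical mass}
\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\kappa=\infty$, then $P_{\neq}g^b=0$ and Lemma \ref{bounds}(c) applies. Otherwise we may assume $M\le8\pi$, by \eqref{scale}. Let $a_1=\min(1,8\pi/\|\nin\|_\infty)$, $r=a/a_1$ and $s=4\pi t/a_1$. Define
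\[
\oM=8\pi(1-w),\qquad w=pq,\qquad p=(1-r)^2,\qquad q=\frac{\lambda}{r+\lambda},\qquad\lambda=e^{-12s}.
\]
The function $w$ is convex in $r\in[0,1]$, equals $1$ at $r=0$ and vanishes at $r=1$. So $\oM$ is concave and $\oM\ge8\pi r$, which gives $\M\le\oM$ at $t=0$ and at $a=a_1$.

Condition \eqref{super} reads $rw_{rr}+2(1-w)w_r-w_s\ge0$. We have $q_r=-q^2/\lambda$, $rq_r=-q(1-q)$ and $rq_{rr}+2q_r=2qq_r$. Hence
\begin{align*}
rw_{rr}+2(1-w)w_r-w_s&=2rq-2(1-p)\Bigl(\frac{pq^3}\lambda+2(1-r)q^2\Bigr)+\frac{12rpq^2}\lambda\\
&\ge rq^2\bigl(2-8(1-r)+8(1-r)^2\bigr)=2rq^2(2r-1)^2\ge0.
\end{align*}
Here we used $1-p\le2r$ and $q,\lambda\le1$. By Lemma \ref{comparison}, $\|g^b\|_\infty$ is bounded on bounded time intervals. Therefore $\tau(b)=\infty$ for every control.
\end{proof}

\subsection{Blockwise contraction and bootstrap argument}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $N_1$ be given by Lemma \ref{bounds}(c) with $N=\max(M,\|\nin\|_\infty)$ and $U=2\|\nin\|_2$. The function $u=P_{\neq}g$ solves
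\[
\partial_tu=\Delta_bu-\nabla_b\cdot F,\qquad F=P_{\neq}\bigl(uV_b[g]+g_0V_b[u]\bigr).
\]
While $\|g\|_\infty\le2N_1$, \eqref{poisson} gives $\|F\|_2\le C_1\|u\|_2$, with $C_1$ independent of $b$. Fix $h>0$ with $h\le1/(2N_1)$ and $C_1\sqrt h\le1/8$. Put $t_j=jh$ and
\[
Z_j=\inf_{a\in\mathbb R}\int_{t_j}^{t_{j+1}}(W_t-a)^2dt,\qquad
\xi_j=\begin{cases}-1,&AZ_j\ge2,\\+1,&AZ_j<2.\end{cases}
\]
Let $\mathcal G_A$ be the event that $\xi_0+\dots+\xi_j\le0$ for all $j\ge0$.

Fix a path in $\mathcal G_A$ and any $A'\ge A$. Take $b=\sqrt{A'}\,W$ and $U_j=\|u(t_j)\|_2$. We claim that the solution exists on $[0,t_j]$, and that
\begin{equation}\label{induction}
\sup_{[0,t_j]}\|u\|_2\le U,\qquad U_j\le2^{\xi_0+\dots+\xi_{j-1}}\|\nin\|_2.
\end{equation}
This is clear for $j=0$. Assume it for $j$. Then $\|g(t_j)\|_\infty\le N_1$, so by Lemma \ref{bounds}(a) the solution exists on the next block and $\|g\|_\infty\le2N_1$ there. On this block, \eqref{duhamel} gives
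\[
\|u(t)-S_b(t,t_j)u(t_j)\|_2\le\tfrac18\sup_{[t_j,t_{j+1}]}\|u\|_2.
\]
The supremum is therefore at most $2U_j\le U$. By \eqref{decay}, $U_{j+1}\le(e^{-A'Z_j}+\frac14)U_j\le2^{\xi_j}U_j$. This proves \eqref{induction} for all $j$. Hence $\tau_*^{A'}=\infty$ and $\|n^{A'}\|_\infty\le N_1$.

It remains to estimate $\mathbb P(\mathcal G_A)$. The $Z_j$ are independent copies of $h^2Z$, where $Z=\inf_a\int_0^1(W-a)^2$. Expanding $W$ in a cosine series gives $Z=\sum_{m\ge1}\gamma_m^2/(\pi m)^2$, with independent standard normal variables $\gamma_m$. Thus, for $s>0$,
\[
\mathbb Ee^{-s^2Z/2}=(s/\sinh s)^{1/2}\le Ce^{-s/4}.
\]
Markov's inequality with $s=1/(4\eps)$ gives $\mathbb P(Z<\eps)\le Ce^{-1/(32\eps)}$. So $q:=\mathbb P(\xi_j=1)\le Ce^{-Ah^2/64}$. By the gambler's ruin formula, $\mathbb P(\mathcal G_A^c)=\min\{1,q/(1-q)\}\le2q$.
\end{proof}

\section{Positive probability of finite-time blow-up}\label{sec4}
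By \eqref{scale} and the translation invariance of \eqref{Pb}, it suffices to prove Theorem \ref{tube} when
\[
\kappa=1,\qquad\beta=M/8\pi>1,\qquad\int y\,\nin=0.
\]
We assume this until the end of that proof. We denote by $\Phi_t$ the flow of \eqref{Pb} with $b=0$.

\subsection{Reachable states}
Let
\[
\mathcal R=\{\Sigma_\sigma g^b(t):\ b\text{ a control},\ 0<t<\tau(b),\ \sigma\in\mathbb R\},
\]
and let $\K$ be its closure in $X$. Let $\K^\omega$ be the set of analytic $f\in\K$ with $\int y^2f<\infty$ and $\int yf=0$.

\begin{lemma}\label{invariance}
The sets $\K$ and $\K^\omega$ are invariant under shears, under \eqref{Pb} with any control up to the lifespan, and under $e^{s\partial_x^2}$ for $s\ge0$.
\end{lemma}

\begin{proof}
If $g$ solves \eqref{Pb} with control $b$, then $\Sigma_\sigma g$ solves it with control $b-\sigma$. Concatenating controls gives the first two properties for $\mathcal R$. They pass to $\K$ by continuity.

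Given $f\in\mathcal R$, start from $f$ and use the control $\sqrt{s/h}$ on $[0,h/2)$ and $-\sqrt{s/h}$ on $[h/2,h]$. Then $S_b(h,0)=e^{s\partial_x^2+h\Delta}$. For small $h$, Lemma \ref{bounds}(a) and \eqref{duhamel} show that $\|g(h)\|_\infty\le C$ and $\|g(h)-S_b(h,0)f\|_2\le C\sqrt h$. So $g(h)\to e^{s\partial_x^2}f$ in $L^2\cap L^4$ as $h\to0$. These functions are nonnegative and have the same mass, so they also converge in $L^1$. This proves the third property for $\K$. The statements for $\K^\omega$ follow from Proposition \ref{local}(a) and \eqref{moment}.
\end{proof}

\subsection{A localized virial estimate}
Define the convex $C^{1,1}$ function $\phi$ by $\phi(\rho)=1-\rho$ for $\rho\le\frac12$ and $\phi(\rho)=\frac12(\frac32-\rho)_+^2$ for $\rho\ge\frac12$. For $0<R\le1$, put
\[
\varphi_R(z)=\phi(|z|^2/R^2),\qquad\mm_R(n)=\max_{z_0\in\Omega}\int\varphi_R(z-z_0)n(z)\,dz.
\]
The important feature of the next lower bound is that it has no additive error.

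\begin{lemma}\label{virial}
There is an absolute constant $\eps\in(0,1)$ with the following property. Let $0<r_1\le1$ and $R\le R_1:=r_1\min(\frac14,\sqrt{\eps/M})$. Let $0\le n\in X$ have mass $M$, let $z_0$ attain $m=\mm_R(n)$, and suppose that $n(B_{r_1}(z_0))\le m+2\eps$. Then
\begin{equation}\label{vir}
4(m-8\pi)\le R^2\,\mathcal V_0\bigl(\varphi_R(\cdot-z_0),n\bigr)\le C_M\bigl(|m-8\pi|+J\bigr),
\end{equation}
where $J=\int_{\{\rho<3/2\}}\rho\,n$ and $\rho=|z-z_0|^2/R^2$.
\end{lemma}

\begin{proof}
Use the variable $(z-z_0)/R$, again called $z$, and regard $n$ as a measure. Then $\rho=|z|^2$. With $\varphi=\phi(\rho)$ and $\alpha=-\phi'(\rho)$ we have $\nabla\varphi=-2z\alpha$. The maximality of $z_0$ and the hypothesis give
\begin{equation}\label{center}
\int z\alpha\,dn=0,\qquad n\bigl(\{\tfrac12\le|z|\le r_1/R\}\bigr)\le8\eps.
\end{equation}

On the support of $\varphi$, split the rescaled drift into the planar Newtonian field of $n|_{B_2}$ and a remainder $w$. By \eqref{G} and \eqref{center}, $|\nabla w|\le C\eps+CMR^2/r_1^2\le C\eps$ there. Hence
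\[
\Bigl|\int\nabla\varphi\cdot w\,dn\Bigr|=\Bigl|\int\nabla\varphi\cdot(w-w(0))\,dn\Bigr|\le C\eps J.
\]
After symmetrization, the Newtonian part contributes
\[
\frac1{2\pi}\iint_{B_2\times B_2}\bigl(\alpha(z)\alpha(z')+E(z,z')\bigr)dn\,dn,\qquad
E=\frac{(z\alpha(z)-z'\alpha(z'))\cdot(z-z')}{|z-z'|^2}-\alpha(z)\alpha(z').
\]
The function $E$ is bounded and symmetric. It vanishes if both $|z|^2,|z'|^2\le\frac12$, if both are at least $\frac32$, or if $z'=0$. By \eqref{center}, the pairs with $|z|,|z'|\ge\frac12$ therefore contribute $O(\eps J)$ to $\iint E$.

By symmetry, only the pairs with $|z'|<\frac12$ and $|z|^2>\frac12$ remain. For these, Taylor's formula gives $E=z'\cdot e(z)+O(|z'|^2)$ with $e$ bounded. The first identity in \eqref{center} gives $|\int_{B_{1/2}}z'\,dn|\le2J$. So these pairs also contribute $O(\eps J)$.

Put $\bar\alpha=\int\alpha\,dn$. Since $\Delta\varphi=4\rho\phi''+4\phi'$ and $\bar\alpha^2=(\bar\alpha-8\pi)^2+16\pi\bar\alpha-64\pi^2$, we obtain
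\[
R^2\mathcal V_0=4(m-8\pi)+\frac{(\bar\alpha-8\pi)^2}{2\pi}+4\int(\rho\phi''-\phi'-\phi)\,dn+O(\eps J),
\]
with an absolute implied constant. The last integrand equals $\rho$ for $\rho<\frac12$, equals $\frac32-\frac12\alpha^2$ for $\frac12<\rho<\frac32$, and vanishes for $\rho>\frac32$. Its integral thus lies between $\frac23J$ and $3J$. Also $|\bar\alpha-m|\le J$. Both inequalities follow for small $\eps$.
\end{proof}

Set
\[
\mu=\max\Bigl(8\pi,\ \lim_{r\downarrow0}\sup_{n\in\K,\,z\in\Omega}n(B_r(z))\Bigr).
\]
Fix $r_1\le1$ so that $n(B_{r_1}(z))\le\mu+\eps$ for all $n\in\K$ and all $z$. Then \eqref{vir} holds for every $R\le R_1$ and every $n\in\K$ with $\mm_R(n)\ge\mu-\eps$.

\begin{proposition}\label{alternative}
Either the conclusion of Theorem \ref{tube} holds, or
\begin{equation}\label{H}
\mu=8\pi\quad\text{and}\quad\mm_R(n)\le8\pi\quad\text{for all }n\in\K,\ R\le R_1.
\end{equation}
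\end{proposition}

\begin{proof}
Suppose that \eqref{H} fails, and let $\mu'=\max(8\pi,\mu-\eps)$. Then $\mm_R(n)>\mu'+\eta$ for some $n\in\K$, $R\le R_1$ and $\eta>0$. This is immediate if $\mu=8\pi$. If $\mu>8\pi$, it holds because $\sup_\K\mm_{R_1}\ge\mu>\mu'$.

By density we may take $n=\Sigma_\sigma g^{b_0}(t_0)\in\mathcal R$. By Proposition \ref{local}(c), we may replace $b_0$ by a smooth control $b_1$ with $b_1(0)=0$ and $b_1=\sigma$ on $[t_0,\infty)$. Let $T=t_0+MR^2/\eta$. If $\delta$ is small and $\sup_{[0,T]}|b-b_1|<\delta$, the same proposition shows that $m(t)=\mm_R(\Sigma_\sigma g^b(t))$ satisfies $m(t_0)>\mu'+\eta$.

On $[t_0,T]$, the function $\Sigma_\sigma g^b$ solves \eqref{Pb} with a control of size less than $\delta$. By \eqref{weak}, $m$ is Lipschitz there, as long as the solution exists. At a point of differentiability, $m'=\mathcal V_{b-\sigma}(\varphi_R(\cdot-z_0),\Sigma_\sigma g^b)$ for any maximizer $z_0$. Decreasing $\delta$ if necessary, we get from \eqref{weak} and \eqref{vir}
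\[
m'\ge4\eta R^{-2}-C\delta\ge2\eta R^{-2}\qquad\text{a.e. on }\{m\ge\mu'+\eta\}.
\]
If $\tau(b)>T$, it follows that $m(T)>2M$, which is impossible.
\end{proof}

\subsection{A lower bound for the free energy}
With $c=G*n$, define
\[
\F(n)=\int n\log n-\frac12\int nc,\qquad\D(n)=\int n|\nabla(\log n-c)|^2,\qquad H(n)=\int n\log_+n.
\]
For $f\in\K^\omega$, the solution $\Phi_tf$ is smooth and positive for $t>0$. It satisfies the usual identity $\frac d{dt}\F=-\D$, obtained by testing with $\log n-c$ as in \cite{BDP}.

For the stripe, $c_*=-2\log(2\cosh\beta y)$ and $\log n_*=\log(8\beta^2)+c_*$. The substitution $t=\tanh\beta y$ gives $\int n_*c_*=-2M$. Hence
\[
\F_*:=\F(n_*)=M\bigl(\log(8\beta^2)-1\bigr).
\]

We use two classical results. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that a bounded, compactly supported $f\ge0$ of mass $m$ on $\mathbb R^2$ satisfies
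\begin{equation}\label{HLS}
\int f\log f+\frac2m\iint\log|z-z'|\,f(z)f(z')\ge m\Bigl(\log\frac m\pi-1\Bigr).
\end{equation}
The theorem of Prajapat and Tarantello \cite{PT} states that, for $\beta>1$, the solutions of $-\Delta U=|w|^{2\beta-2}e^U$ on $\mathbb C$ with integrable right-hand side are
\begin{equation}\label{PT}
e^U=\frac{8\beta^2\lambda}{(1+\lambda|w^\beta-\zeta|^2)^2},\qquad\lambda>0,\quad\zeta\in\mathbb C,\quad\text{with }\zeta=0\text{ unless }\beta\in\mathbb N.
\end{equation}

We also need three elementary bounds. Let $f\ge0$ satisfy $\int(1+|y|)f\le C_0$; constants may depend on $C_0$. First, $f\log_-f\le Cf^{3/4}$ and H\"older's inequality give
\begin{equation}\label{neg}
\int_Ef\log_-f\le C\Bigl(\int_E(1+|y|)^{1/2}f\Bigr)^{3/4}\le Cf(E)^{3/8}.
\end{equation}
Second, the inequality $st\le s\log_+s+e^t$, for $s\ge0$, gives
\begin{equation}\label{young}
\|\ell*f\|_\infty\le H(f)+2\pi.
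\end{equation}
Third, for each $\eta\in(0,8\pi)$ there is $c_\eta>0$ such that, for $0<r\le1$,
\begin{equation}\label{coercive}
\sup_zf(B_r(z))\le8\pi-\eta\quad\Longrightarrow\quad\F(f)\ge c_\eta H(f)-C_\eta-C\log(1/r).
\end{equation}
To prove this, use the same inequality with $s=f(z)$ and $t=\gamma\log(r/|z-z'|)$, where $0<\gamma<2$. Integrating against $f(z')$ over $|z-z'|<r$ gives
\[
\gamma\iint\log_+\frac r{|z-z'|}\,f(z)f(z')\le(8\pi-\eta)H(f)+C_\gamma.
\]
Choose $4\pi\gamma>8\pi-\eta$, and use \eqref{G} and \eqref{neg}.

\begin{lemma}\label{PS}
Let $n^j\in X$ be smooth positive densities of mass $M>8\pi$, with $\mm_R(n^j)\le8\pi$ for a fixed $R\le1$. Assume that $\int|y|n^j$ and $\F(n^j)$ are bounded above. Then $\F(n^j)$ is bounded below. If moreover $\D(n^j)\to0$, then $\liminf\F(n^j)\ge\F_*$.
\end{lemma}

\begin{proof}
It suffices to prove the assertions along a subsequence of any given subsequence. So assume that $n^j$ converges narrowly to a measure $\nu$ of mass $M$. Then $\mm_R(\nu)\le8\pi$, so every atom of $\nu$ has mass at most $8\pi$. Let $p_1,\dots,p_I$, with $I\ge0$, be the atoms of mass exactly $8\pi$. The ball $B_R(p_i)$ carries no further mass. Put $\nu'=\nu-8\pi\sum_i\delta_{p_i}$. We often omit the index $j$.

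\medskip\noindent\textbf{Step 1: Splitting the energy.}
Fix a small $\vartheta>0$. Let $B_{\lambda_i}(z_i)$ be a ball of least radius carrying mass $8\pi-\vartheta$ of $n\mathbf 1_{B_{R/3}(p_i)}$. Then $\lambda_i\to0$ and $z_i\to p_i$. Set
\[
a_i=\varphi_{R/4}(\cdot-z_i)\,n,\qquad h=n-\sum_ia_i.
\]
For large $j$, $a_i$ is supported in $B_{R/3}(p_i)$ and $h\ge0$. We have $\|a_i\|_1\le8\pi$, $a_i\rightharpoonup8\pi\delta_{p_i}$ and $h\rightharpoonup\nu'$. Since $s\log s$ is superadditive,
\[
\F(n)\ge\sum_i\F(a_i)+\F(h)-\sum_{i<i'}\int a_i\,G*a_{i'}-\sum_i\int h\,G*a_i.
\]

Fix $i$ and write $a=a_i$, $\lambda=\lambda_i$. As $\|a\|_1\le8\pi$ and the support of $a$ has diameter less than $1$, \eqref{HLS} gives $\F(a)\ge8\pi(\log8-1)-o(1)$. By the choice of $\lambda$, \eqref{coercive} gives $\F(a)\ge c_\vartheta H(a)-C_\vartheta-C\log(1/\lambda)$. Averaging these with weights $1-\lambda$ and $\lambda$, we obtain
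\begin{equation}\label{gain}
\F(a)\ge8\pi(\log8-1)+c_\vartheta\lambda H(a)-o(1).
\end{equation}

Next we bound $\int h\,\ell*a$. Write $a=a'+a''$ with $a'=a\mathbf 1_{B_\lambda(z_i)}$. For large $j$ we have $\|a''\|_1\le2\vartheta$, so \eqref{young} gives $\int h\,\ell*a''\le2\vartheta(H(h)+2\pi)$. Since $h\le C|z-z_i|^2n$, we have
\[
h(B_r(z_i))\le\min(Cr^2,\|h\|_1)\le Cr\|h\|_1^{1/2}.
\]
By \eqref{young}, the ball $B_{2\lambda}(z_i)$ thus contributes at most $C\lambda^2(H(a)+2\pi)$ to $\int h\,\ell*a'$. Its complement contributes at most
\[
8\pi\int h(z)\log_+\frac2{|z-z_i|}\,dz=8\pi\int_0^2h(B_r(z_i))\frac{dr}r\le C\|h\|_1^{1/2}.
\]
The term $C\lambda^2H(a)$ is absorbed by \eqref{gain}. Using $G\le\ell/2\pi+C$, we arrive at
\begin{equation}\label{split}
\begin{aligned}
\F(n)\ge{}&8\pi I(\log8-1)-64\pi^2\sum_{i<i'}G(p_i-p_{i'})\\
&+\F(h)-I\vartheta\bigl(H(h)+2\pi\bigr)-C\|h\|_1^{1/2}-o(1).
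\end{aligned}
\end{equation}

The atoms of $\nu'$ have mass at most $8\pi-2\eta$, for some $\eta>0$ independent of $\vartheta$. By tightness and compactness there is $r>0$ such that $\sup_zh(B_r(z))\le8\pi-\eta$ for large $j$. Apply \eqref{coercive} to $h$, and choose $\vartheta$ with $I\vartheta\le c_\eta/2$. Then $\F(n)\ge\frac12c_\eta H(h)-C$. This proves the first assertion. It also shows that $H(h)$ is bounded, so $\nu'$ has a density $f$ with $H(f)<\infty$.

\medskip\noindent\textbf{Step 2: The limit is stationary.}
Assume now that $\D(n^j)\to0$. Then
\begin{equation}\label{flux}
\|\nabla n-n\nabla c\|_1\le\sqrt{M\D(n)}\to0.
\end{equation}
For a cutoff $0\le\chi\le1$, expanding the square and integrating by parts gives
\[
\D(n)\ge\int\chi^2\frac{|\nabla n|^2}n-2\int\chi^2n^2-4\int|\nabla\chi|^2n.
\]
If $\chi$ is supported in a small ball $B$, the Sobolev inequality gives
\[
\int\chi^2n^2\le C\|\nabla(\chi n)\|_1^2\le Cn(B)\int\chi^2\frac{|\nabla n|^2}n+C_\chi.
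\]
The measure $\nu$ has no atoms in $\Omega'=\Omega\setminus\{p_1,\dots,p_I\}$. Hence $\sqrt{n^j}$ is bounded in $H^1_{\rm loc}(\Omega')$. It follows that $n^j\to f$ in $L^4_{\rm loc}(\Omega')$, and that $\nabla G*n^j\to\nabla G*\nu$ locally uniformly in $\Omega'$. By \eqref{flux} and the connectedness of $\Omega'$,
\begin{equation}\label{gibbs}
f=\gamma e^{G*\nu}\quad\text{for a constant }\gamma\ge0.
\end{equation}

\medskip\noindent\textbf{Step 3: The case $I=0$.}
Here $H(n^j)$ is bounded and $n^j\to f$ in $L^4_{\rm loc}(\Omega)$. By tightness, \eqref{neg} and \eqref{young}, the tails of $\int n\log_-n$ and of $\int n\,\ell*n$ are uniformly small. Also $\ell/2\pi-G$ is continuous and bounded below. Thus $\liminf\F(n^j)\ge\F(f)$.

By \eqref{G}, \eqref{young} and \eqref{gibbs}, we have $-\Delta\log f=f$ and $\log f=-2\beta|y|+O(1)$. In the conformal variable $w=e^{y+ix}$, the function $U=\log f-2\beta\log|w|$ is bounded near $0$. It therefore solves $-\Delta U=|w|^{2\beta-2}e^U$ on all of $\mathbb C$, and the right-hand side has integral $M$. So $f=|w|^{2\beta}e^U$ with $U$ as in \eqref{PT}.

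These densities form a smooth connected family containing $n_*$. Each has mass $M$ and is comparable to $e^{-2\beta|y|}$. For each of them, $\log f-G*f$ is bounded and harmonic, hence constant. The derivative of $\F$ along the family is $\int(\log f+1-G*f)\dot f=0$. Hence $\F(f)=\F_*$.

\medskip\noindent\textbf{Step 4: The case $I\ge1$.}
Since $f$ vanishes near $p_1$, \eqref{gibbs} gives $f=0$. Thus $I=\beta$ and $\|h\|_1\to0$. By \eqref{neg} and \eqref{young}, $\F(h)\ge\frac12H(h)-o(1)$. Letting $j\to\infty$ and then $\vartheta\to0$ in \eqref{split}, we get
\begin{equation}\label{atoms}
\liminf\F(n^j)\ge M(\log8-1)-64\pi^2\sum_{i<i'}G(p_i-p_{i'}).
\end{equation}
Let $\chi$ equal $1$ near $p_i$ and vanish outside $B_{R/3}(p_i)$. Then $\int\chi\nabla n\to0$, so \eqref{flux} gives
\[
\iint(\chi(z)-\chi(z'))\nabla G(z-z')\,n(z)n(z')\to0.
\]
The kernel is bounded, and continuous at each point of the support of $\nu\otimes\nu$. Hence $\sum_{i'\ne i}\nabla G(p_i-p_{i'})=0$ for every $i$.

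Since $\partial_yG$ has the sign of $-y$, this identity at a highest point shows that all the $p_i$ have the same height. Their abscissae then form a critical point of
\[
\sum_{i<i'}\log\Bigl(2\sin\frac{x_{i'}-x_i}2\Bigr)=-2\pi\sum_{i<i'}G(p_i-p_{i'})
\]
on the convex set $x_1<\dots<x_I<x_1+2\pi$. This function is concave, so all its critical values coincide. At equally spaced points its value is $\frac I2\log I$. The right-hand side of \eqref{atoms} is therefore $M(\log8-1)+16\pi I\log I=\F_*$.
\end{proof}

\begin{proposition}\label{energy}
If \eqref{H} holds, then $\F(f)\ge\F_*$ for every $f\in\K^\omega$.
\end{proposition}

\begin{proof}
We first show that $n(t)=\Phi_tf$ is global. Let $R=R_1/2$ and $Y(t)=8\pi-\mm_R(n(t))$. By convexity, $\phi(\rho/4)-\phi(\rho)\ge\frac5{12}\rho$ for $\rho\le\frac32$. Applying \eqref{H} at radius $2R$, we find $Y\ge\frac5{12}J>0$, with $J$ as in Lemma \ref{virial}. Hence $Y'\ge-CY$ almost everywhere. This follows from \eqref{vir} where $Y\le\eps$, and from \eqref{weak} elsewhere.

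On any bounded part of the lifespan, $Y$ is therefore bounded away from zero. For $r\le R/2$ we have $n(B_r(z))\le(8\pi-Y)/(1-r^2/R^2)$. So \eqref{coercive} applies with fixed $r$ and $\eta$, the moments being controlled by \eqref{moment}. Since $\F$ decreases, $H(n)$ is bounded. For $\theta>1$ we have $\M(a,t)\le\theta a+H(n)/\log\theta$. Lemma \ref{bounds}(b) now bounds $\|n\|_\infty$, and the solution is global.

By \eqref{moment}, for large $C$ the set $\mathcal T=\{t>0:\int|y|n(t)\le C\}$ has infinite measure. By Lemma \ref{PS}, $\F(n(t))$ is bounded below on $\mathcal T$. By monotonicity it is bounded below for all times. Thus $\int_0^\infty\D\,dt<\infty$, and there are $t_j\in\mathcal T$ with $\D(n(t_j))\to0$. Lemma \ref{PS} gives $\F(f)\ge\liminf\F(n(t_j))\ge\F_*$.
\end{proof}

\subsection{Steering below the energy of the stripe}
Let $\|f\|_{X_1}=\|f\|_X+\|yf\|_1$. Convergence in $X$ with bounded second moments implies convergence in $X_1$. By \eqref{G} and \eqref{neg}, $\F$ is continuous on the nonnegative functions in $X_1$. For a density $f$ of mass $M$, put
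\[
d(f)=\|\partial_yG*(P_0f-n_*)\|_{L^1(\mathbb R)}.
\]
The function inside the norm is the primitive of $n_*-P_0f$ that vanishes at $\pm\infty$. So $d$ is also continuous in $X_1$. Conversely, let $f^j$ be densities of mass $M$ with $\|f^j\|_X+\|\nabla f^j\|_X$ bounded. Then
\begin{equation}\label{O}
d(f^j)+\|P_{\neq}f^j\|_2\to0\quad\Longrightarrow\quad f^j\to n_*\text{ in }X_1.
\end{equation}
Indeed, the inequality $\|w'\|_1^2\le C\|w\|_1\|w''\|_1$ gives $P_0f^j\to n_*$ in $L^1$, so $f^j\to n_*$ in measure. Integration by parts gives $\int|y|f^j\to\int|y|n_*$. Scheff\'e's lemma and the uniform $L^\infty$ bound then prove \eqref{O}.

Finally, the $L^1$ contraction property of the Burgers equation in \eqref{zero} gives
\begin{equation}\label{L1}
d(\Phi_tf)\le d(f)+C\int_0^t\|P_{\neq}\Phi_sf\|_2^2\,ds.
\end{equation}

\begin{lemma}\label{approach}
Every $X_1$-neighborhood of $n_*$ contains some $f\in\K^\omega$ with $f_1\not\equiv0$.
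\end{lemma}

\begin{proof}
\textbf{Step 1: Approaching the stripe.}
The solution $\bar n(t)=\Phi_tP_0\nin$ is global and bounded, by Lemma \ref{bounds}(c). Its field $v$ solves the viscous Burgers equation. Initially, $v$ differs from the stationary shock $c_*'=-2\beta\tanh\beta y$ by a bounded integrable function of integral zero. Such perturbations of a viscous shock tend to zero in $L^1$; see \cite{FS}. By Proposition \ref{local}(a) and \eqref{O}, $\bar n(t)\to n_*$ in $X_1$.

Take $T$ large, and then $s$ large. By Lemma \ref{invariance}, Proposition \ref{local}(b) and \eqref{moment}, $f=\Phi_Te^{s\partial_x^2}\nin$ belongs to $\K^\omega$ and is as close to $n_*$ in $X_1$ as we wish.

We claim that $f$ has minimal period $2\pi$. Let $w(t)$ be the difference between $\Phi_te^{s\partial_x^2}\nin$ and one of its horizontal translates. Then $P_0w=0$, and \eqref{poisson} gives $\|\partial_tw-\Delta w\|_2\le C\|w\|_{H^1}$ on $[t_0,T]$ for each $t_0>0$. This inequality has the backward uniqueness property \cite{Ghi}: if $w(T)=0$, then $w=0$ on $[t_0,T]$. So $w(T)=0$ forces $w(0)=0$. The claim follows, since $e^{s\partial_x^2}$ is injective and $\kappa=1$. Thus the symmetric set $\Gamma(f)=\{k\ne0:f_k\not\equiv0\}$ generates $\mathbb Z$.

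\medskip\noindent\textbf{Step 2: Creating modes.}
Let $f\in\K^\omega$, let $k,l\in\Gamma(f)$, and suppose that $m=k+l\ne0$. We show that there are $\tilde f\in\K^\omega$, arbitrarily close to $f$ in $X_1$, with $m\in\Gamma(\tilde f)$. The nonvanishing of a mode is an open condition, so finitely many applications of this fact prove the lemma.

Suppose instead that mode $m$ vanishes on a neighborhood of $f$ in $\K^\omega$. For small $s>0$, start \eqref{Pb} from $g=e^{s\partial_x^2}f$ with any constant control $\sigma$. Mode $m$ of the solution vanishes for small times. Differentiating at $t=0$, we see that mode $m$ of $\nabla_\sigma\cdot(gV_\sigma[g])$ vanishes.

Since $g_m=0$, only pairs $(g_p,g_q)$ with $p+q=m$ and $pq\ne0$ contribute to this mode. Let $\xi$ be the vertical frequency of the output and $\xi'$ that of $g_q$. The corresponding bilinear multiplier is
\[
-\frac{(m,\xi-\sigma m)\cdot(q,\xi'-\sigma q)}{q^2+(\xi'-\sigma q)^2}=-\frac mq-\frac{(\xi-m\xi'/q)(\xi'-\sigma q)}{q^2+(\xi'-\sigma q)^2}.
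\]
Let $\sigma\to\infty$. As $g$ lies in every Sobolev space $H^r$, dominated convergence yields
\[
\sum_{p+q=m,\ pq\ne0}\frac mq\,e^{-s(p^2+q^2)}f_p(y)f_q(y)=0
\]
for all $y$ and all small $s>0$. By uniqueness for Dirichlet series, the coefficient of each exponential vanishes. Given $p+q$, the number $p^2+q^2$ determines $\{p,q\}$. The coefficient belonging to $\{k,l\}$ is $\frac{m^2}{kl}f_kf_l$ if $k\ne l$, and $2f_k^2$ if $k=l$. Hence $f_kf_l\equiv0$. This is impossible, because both factors are real analytic and nonzero.
\end{proof}

The linearization of $\Phi_t$ at the stripe, restricted to $L^2_{\neq}$, is generated by
\[
\Lin w=\Delta w-\nabla\cdot(w\nabla c_*+n_*\nabla G*w)=\nabla\cdot\Bigl(n_*\nabla\Bigl(\frac w{n_*}-G*w\Bigr)\Bigr).
\]
We complexify $L^2_{\neq}$ when discussing linear operators.

\begin{lemma}\label{spectrum}
The essential spectral radius of $e^{\Lin}$ is at most $e^{-1}$. Moreover, $\Lin$ has an eigenfunction of the form $w_*(y)e^{ix}$ with a positive eigenvalue $\lambda_*$.
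\end{lemma}

\begin{proof}
Write $\Lin=\Lin_0+\Lin_1$, where $\Lin_0=\Delta-c_*'\partial_y$ and $\Lin_1w=2n_*w-n_*'\,\partial_yG*w$. Since $c_*''\le0$, the energy estimate gives $\|e^{t\Lin_0}\|\le e^{-t}$. The operator $\Lin_1$ is bounded. For $t>0$, $\Lin_1e^{t\Lin_0}$ is compact, by smoothing and the decay of $n_*$ and $n_*'$. By Duhamel's formula, $e^{\Lin}-e^{\Lin_0}$ is compact. This proves the first claim.

On $\mathcal H=L^2(\mathbb R,n_*dy)$, consider the self-adjoint operator $B=1-n_*^{-1}\partial_y(n_*\partial_y)\ge1$ and the positive Hilbert--Schmidt operator $Kq=(1-\partial_y^2)^{-1}(n_*q)$. Then
\[
\Lin(n_*qe^{ix})=-n_*B(q-Kq)\,e^{ix}.
\]
The function $q_0=\operatorname{sech}\beta y$ satisfies $(\beta^2-\partial_y^2)q_0=n_*q_0$. Since $\beta>1$,
\[
\langle Kq_0,q_0\rangle_{\mathcal H}>\int n_*q_0\,(\beta^2-\partial_y^2)^{-1}(n_*q_0)\,dy=\|q_0\|_{\mathcal H}^2.
\]
Let $T_\lambda=B(\lambda+B)^{-1}$ for $\lambda\ge0$. The largest eigenvalue of the compact operator $K^{1/2}T_\lambda K^{1/2}$ is continuous in $\lambda$, exceeds $1$ at $\lambda=0$, and tends to $0$ as $\lambda\to\infty$. So it equals $1$ at some $\lambda_*>0$. If $e$ is a corresponding eigenvector, then $q=T_{\lambda_*}K^{1/2}e$ is nonzero and $q=T_{\lambda_*}Kq$. This means that $-B(q-Kq)=\lambda_*q$. Take $w_*=n_*q\in L^2(\mathbb R)$.
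\end{proof}

\begin{proposition}\label{below}
There is $f\in\K^\omega$ with $\F(f)<\F_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: An invariant cone.}
By Lemma \ref{spectrum}, we can choose $\rho\in(1,e^{\lambda_*})$ such that $e^{\Lin}$ has no spectrum of modulus $\rho$. Split $w=w^++w^-$ according to the spectrum outside and inside this circle. There are $\delta>0$ and an equivalent norm $\|w\|_*=\max(\|w^+\|_*,\|w^-\|_*)$ on $L^2_{\neq}$ such that
\[
\|e^{\Lin}w^+\|_*\ge(\rho+2\delta)\|w^+\|_*,\qquad\|e^{\Lin}w^-\|_*\le(\rho-2\delta)\|w^-\|_*.
\]
Let $\mathcal C$ be the open cone $\{\|w^+\|_*>\|w^-\|_*\}$. Whenever $\|\tilde w-e^{\Lin}w\|_*\le\delta\|w\|_*$, we have
\begin{equation}\label{cone}
\begin{aligned}
w\in\mathcal C\ &\Longrightarrow\ \tilde w\in\mathcal C\text{ and }\|\tilde w\|_*\ge(\rho+\delta)\|w\|_*,\\
\tilde w\notin\mathcal C\ &\Longrightarrow\ \|\tilde w\|_*\le\rho\|w\|_*.
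\end{aligned}
\end{equation}

Let $\mathcal U$ be the open ball of radius $\delta_0$ about $n_*$ in $X$, with no restriction on sign or mass. For small $\delta_0$ and $f\in\mathcal U$, the solution $n=\Phi_tf$ exists on $[0,2]$ and satisfies $\|n-n_*\|_X\le C\delta_0$. Also $\|n\|_\infty+\|\nabla n\|_X\le C$ on $[1,2]$. The function $u=P_{\neq}n$ solves
\[
\partial_tu=\Lin u-\nabla\cdot\mathcal E,\qquad\mathcal E=P_{\neq}\bigl(u\,\nabla G*(n-n_*)\bigr)+(P_0n-n_*)\nabla G*u.
\]
By \eqref{poisson}, $\|\mathcal E\|_2\le C\delta_0\|u\|_2$. Energy estimates for $u$ and for $u-e^{t\Lin}u(0)$ give
\begin{equation}\label{close}
\sup_{t\le1}\|P_{\neq}\Phi_tf\|_2\le C\|P_{\neq}f\|_2,\qquad\|P_{\neq}\Phi_1f-e^{\Lin}P_{\neq}f\|_2\le C\delta_0\|P_{\neq}f\|_2.
\end{equation}
If $\bar f\in\mathcal U$ does not depend on $x$, then $D\Phi_1(\bar f)$ commutes with horizontal translations. Differentiating \eqref{close} shows that it extends to $L^2_{\neq}$, with $\|D\Phi_1(\bar f)-e^{\Lin}\|\le C\delta_0$. We fix $\delta_0$ so small that \eqref{cone} applies to all pairs $(w,\tilde w)=(P_{\neq}f,P_{\neq}\Phi_1f)$ and $(w,D\Phi_1(\bar f)w)$.

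By \eqref{O} there is $\delta_1>0$ such that, for densities $f\in\mathcal U$ of mass $M$,
\begin{equation}\label{stay}
d(\Phi_1f)+\|P_{\neq}\Phi_1f\|_*\le\delta_1\quad\Longrightarrow\quad\Phi_1f\in\mathcal U.
\end{equation}

\medskip\noindent\textbf{Step 2: Entering the cone.}
We claim that for any $\eta,\delta_2>0$ there is $q^0\in\K^\omega\cap\mathcal U$ with
\begin{equation}\label{start}
d(q^0)<\delta_1/2,\qquad\F(q^0)<\F_*+\eta,\qquad P_{\neq}q^0\in\mathcal C,\qquad\|P_{\neq}q^0\|_*<\delta_2.
\end{equation}
By Lemma \ref{approach}, choose $f\in\K^\omega$ with $f_1\not\equiv0$ such that $\bar f=P_0f$ lies in $\mathcal U$ and satisfies the first two inequalities of \eqref{start}. By \eqref{L1} and \eqref{stay}, $\Phi_j\bar f\in\mathcal U$ for all integers $j\ge0$.

Let $\mathcal S$ be the set of $w\in L^2_{\neq}$ whose orbit $D\Phi_j(\bar f)w$, $j\ge0$, never meets $\mathcal C$. It is closed. By \eqref{cone}, it consists exactly of those $w$ whose orbit is $O(\rho^j)$. So $\mathcal S$ is a linear subspace, invariant under horizontal translations.

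Put $w_\sigma=2\operatorname{Re}(f_1(y)e^{i(x-\sigma y)})$. Suppose that $w_\sigma\in\mathcal S$ for every $\sigma$. Then $f_1e^{-i\sigma y}e^{ix}\in\mathcal S$ for every $\sigma$. By analyticity, $f_1\ne0$ almost everywhere, so the functions $f_1e^{-i\sigma y}$ span a dense subspace of $L^2(\mathbb R)$. It follows that $w_*e^{ix}\in\mathcal S$. But $w_*e^{ix}\in\mathcal C$, a contradiction.

We can therefore fix $\sigma$ and $j_0$ with $D\Phi_{j_0}(\bar f)w_\sigma\in\mathcal C$. As $s\to\infty$,
\[
e^{s\partial_x^2}\Sigma_\sigma f=\bar f+e^{-s}w_\sigma+O(e^{-4s})\quad\text{in }X_1.
\]
Put $q^0=\Phi_{j_0}e^{s\partial_x^2}\Sigma_\sigma f$, which lies in $\K^\omega$ for large $s$. By Proposition \ref{local}(b),
\[
q^0=\Phi_{j_0}\bar f+e^{-s}D\Phi_{j_0}(\bar f)w_\sigma+O(e^{-2s})\quad\text{in }X\subset L^2.
\]
The second moment of $q^0$ stays bounded, and $\F(q^0)\le\F(e^{s\partial_x^2}\Sigma_\sigma f)$. So \eqref{start} holds for large $s$.

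\medskip\noindent\textbf{Step 3: A definite loss of energy.}
Let $q^j=\Phi_jq^0$ and $r_j=\|P_{\neq}q^j\|_*$. As long as $q^0,\dots,q^j\in\mathcal U$, \eqref{cone} and \eqref{close} give $\rho r_j\le r_{j+1}\le Cr_j$. If in addition $r_j<\delta_2$, then \eqref{L1} and \eqref{close} give
\[
d(q^{j+1})+r_{j+1}\le\frac{\delta_1}2+\frac{C\delta_2^2}{1-\rho^{-2}}+C\delta_2.
\]
Fix $\delta_2$, independently of $\eta$, so that the right-hand side is at most $\delta_1$. Then $q^{j+1}\in\mathcal U$ by \eqref{stay}. Since $r_0>0$, there is a first index $J\ge1$ with $r_J\ge\delta_2$, and $q^0,\dots,q^J\in\mathcal U$. In particular, $r_{J+1}-r_J\ge(\rho-1)\delta_2$.

On $[J,J+1]$, the solution $n(t)=\Phi_tq^0$ is bounded in $L^\infty\cap H^1$ independently of $\eta$. Hence
\[
c\delta_2^2\le\|q^{J+1}-q^J\|_2^2=-\int_J^{J+1}\!\!\int n\nabla(\log n-G*n)\cdot\nabla(q^{J+1}-q^J)\le C\Bigl(\int_J^{J+1}\D(n)\,dt\Bigr)^{1/2}.
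\]
Therefore $\F(q^{J+1})\le\F_*+\eta-c'\delta_2^4$, with $c'>0$ independent of $\eta$. Choose $\eta<c'\delta_2^4$.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{tube}]
Propositions \ref{energy} and \ref{below} show that \eqref{H} is false. The theorem follows from Proposition \ref{alternative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take $b_1,T,\delta$ from Theorem \ref{tube}. For $r>0$, stop the martingale $e^{\pi^2t/(8r^2)}\cos(\pi W_t/(2r))$ when $|W|$ reaches $r$. As in \cite[Appendix A]{KT}, this gives
\[
\mathbb P\Bigl(\sup_{[0,T]}|W|<r\Bigr)\ge e^{-\pi^2T/(8r^2)}.
\]
This event is symmetric under $W\mapsto-W$. The Cameron--Martin formula for the shift $b_1/\sqrt A$ and Jensen's inequality, with $r=\delta/\sqrt A$, therefore give
\[
\mathbb P(\tau_*^A\le T)\ge\mathbb P\Bigl(\sup_{[0,T]}|\sqrt A\,W-b_1|<\delta\Bigr)\ge\exp\Bigl(-\frac1{2A}\int_0^T|b_1'|^2dt-\frac{\pi^2T}{8\delta^2}A\Bigr).
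\]
This proves (iii). Together with (ii), applied at $A/2$, it gives \eqref{twosided}.
\end{proof}

\end{document}
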